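\documentclass{amsart}
\usepackage{amssymb}

\def \rr {\mathbb{R}}
\def \rn {\mathbb{R}^n}
\def \crit {2^\star}
\def \eps {\varepsilon}
\def \ZZ {\mathcal{Z}}
\def \CC {\mathcal{C}}
\def \VV {\mathcal{V}_g}
\DeclareMathOperator{\Weyl}{Weyl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\title[Peaks, Yamabe minimizers and the Weyl tensor]{Sign-changing solutions to the subcritical Yamabe equation: glueing a peak to the set of minimizers in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct solutions to the slightly subcritical Yamabe equation that look like a Yamabe minimizer minus a bubble. The construction works on every aspherical conformal class of positive Yamabe invariant whose Weyl tensor vanishes up to order $(n-10)/4$ at one point. The minimizers need be neither nondegenerate nor isolated. We prove that the order $(n-10)/4$ is sharp when $n\leq 29$, and that the vanishing condition is not necessary when $n\geq 30$.
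\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\geq 3$ with positive Yamabe invariant. We set $L_g:=\Delta_g+c_nR_g$, where $\Delta_g:=-\dv_g\nabla$, $c_n:=\frac{n-2}{4(n-1)}$ and $R_g$ is the scalar curvature. With $\crit:=\frac{2n}{n-2}$, we consider the equation
\begin{equation}\label{eq:ue}
L_gu=|u|^{\crit-2-\eps}u\hbox{ in }M.
\end{equation}
A family, or a sequence, of solutions $u_\eps$ with $\eps\to0$ is \emph{of type $(u_0-B)$} if
$$u_\eps=u_0-B_\eps+o(1)\hbox{ in }H_1^2(M),\qquad B_\eps:=\bigg(\frac{\sqrt{n(n-2)}\,\mu_\eps}{\mu_\eps^2+d_g(\cdot,x_\eps)^2}\bigg)^{\frac{n-2}{2}},$$
where $x_\eps\in M$, $\mu_\eps\to0$, and $u_0$ is a positive solution to the Yamabe equation
\begin{equation}\label{eq:u0}
L_gu_0=u_0^{\crit-1}\hbox{ in }M.
\end{equation}
We call $B_\eps$ a bubble. We write $I_0(u):=\Vert u\Vert_{\crit}^{-2}\int_MuL_gu\,dv_g$ for the Yamabe quotient, and we call $(M,g)$ \emph{aspherical} if it is not conformally diffeomorphic to the round sphere.

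\medskip\noindent Robert and V\'etois constructed solutions of type $(u_0-B)$ when $n\leq 9$, when $g$ is locally conformally flat, and when $n=10$ and $u_0>\frac{5}{567}|\Weyl_g|_g^2$ everywhere. They assumed that $u_0$ is nondegenerate in \cite{RV1}, and that it is a strict local minimizer of $I_0$ in \cite{RV2}. They also proved that there is no such solution on the round sphere \cite[Proposition 3.1]{RV1}. For $\eps=0$ and $n\geq11$, Premoselli--V\'etois \cite{PV} obtained solutions of type $(u_0-B)$ for specially designed metrics, and excluded blow-up at the lowest energy level when the Weyl tensor has no zero. Premoselli--Robert \cite{PR} studied blow-up with one sign-changing bubble and zero weak limit. For positive solutions, the order of vanishing of the Weyl tensor at a blow-up point is the subject of Khuri--Marques--Schoen \cite{KMS}, Marques \cite{Mar} and Gong--Li--Matos \cite{GLM}; see also the examples of Brendle \cite{B3} and Brendle--Marques \cite{BM}.

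\medskip\noindent In this article, we remove the hypothesis on $u_0$ from the main theorem of \cite{RV2}, and we replace local conformal flatness by a condition of finite order at one point.

\begin{thm}\label{th:1}
Assume that $(M,g)$ is aspherical and that there is $\xi_0\in M$ such that
\begin{equation}\label{hyp:W}
\nabla^k\Weyl_g(\xi_0)=0\hbox{ for all integers }0\leq k\leq\frac{n-10}{4}.
\end{equation}
Then \eqref{eq:ue} has a sequence of solutions of type $(u_0-B)$ with $\eps>0$, where $u_0$ minimizes $I_0$.

Assume in addition that $n\notin\{18,22,26,\dots\}$ or that $g$ is locally conformally flat. Then there is a solution $u_\eps$ for every small $\eps>0$ such that each sequence $\eps_i\to0$ has a subsequence along which $(u_{\eps_i})$ is of this type.
\end{thm}

\noindent Condition \eqref{hyp:W} is void when $n\leq9$. When $10\leq n\leq 13$, it asks for one zero of the Weyl tensor. To state the converse, we define
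$$\VV:=\Big\{\xi\in M\,/\,\nabla^k\Weyl_g(\xi)=0\hbox{ for all integers }0\leq k<\frac{n-10}{4}\Big\}.$$

\begin{thm}\label{th:2}
Assume that $n\leq29$. Consider a sequence of solutions to \eqref{eq:ue} of type $(u_0-B)$, where $\eps\geq0$ and $u_0$ is any positive solution to \eqref{eq:u0}. Then every limit point of the centers $x_\eps$ belongs to $\VV$.
\end{thm}

\begin{coro}
Assume that $(M,g)$ is aspherical, $n\leq 29$ and $n\notin\{10,14,18,22,26\}$. Then \eqref{eq:ue} has a sequence of solutions of type $(u_0-B)$ if and only if \eqref{hyp:W} holds at some point.
\end{coro}

\noindent The bound $n\leq29$ is optimal:

\begin{thm}\label{th:3}
For every $n\geq30$, there is a smooth metric $g$ of positive Yamabe invariant on $\mathbb{S}^1\times\mathbb{S}^{n-1}$ such that $\VV=\emptyset$ and \eqref{eq:ue} has a family of solutions of type $(u_0-B)$, defined for all small $\eps>0$.
\end{thm}

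\noindent Three points are left open. When $n\in\{10,14,18,22,26\}$, Theorems \ref{th:1} and \ref{th:2} differ by the derivative of order exactly $(n-10)/4$; for $n=10,14$ we find the threshold on its size in Section \ref{sec:further}. When $n\in\{18,22,26,\dots\}$, we reach in general every small $\eps$ only up to a factor $1+o(1)$. Finally, when the minimizers are not isolated, we do not prove that $u_0$ is independent of the subsequence.

\medskip\noindent As in \cite{RV2}, we use a finite-dimensional reduction around an analytic manifold of approximate solutions to \eqref{eq:u0}. The solutions in \cite{RV2} minimize the reduced energy. This approach is unavailable in general when $n\geq11$, since the Weyl tensor contributes a negative term that dominates away from $\VV$. We look instead for a saddle point, which is a minimum in the scale of the bubble and a maximum both in its center and along the set of minimizers. This set may be singular, but it is analytic, and so it carries a cycle modulo $2$. That cycle provides the linking. The \L ojasiewicz inequality and an estimate of the derivative in the scale keep the deformations inside the domain of the reduction.

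\medskip\noindent Section \ref{sec:further} contains more precise statements. Sections \ref{sec:bubbles} and \ref{sec:approx} deal with the bubble and with the weak limit, and Section \ref{sec:reduc} glues them. We prove existence in Section \ref{sec:exist} and the necessary condition in Section \ref{sec:nec}. Section \ref{sec:Q} is devoted to two quadratic forms, and Section \ref{sec:ex} to Theorem \ref{th:3}.

\section{Miscellaneous further results}\label{sec:further}

Let $\ZZ$ be a nonempty set of positive solutions to \eqref{eq:u0}, compact in $C^2(M)$. We call $\ZZ$ a \emph{strict local minimizing set} if $I_0$ is constant on $\ZZ$ and $I_0(u)>I_0(\ZZ)$ for all $u\notin\rr\ZZ$ in an $H_1^2$-neighborhood of $\ZZ$.

In \eqref{def:Theta} below we define a smooth function $\Theta_g\geq0$ on $M$. It is zero unless $n\in\{10,14,18,\dots\}$. In these dimensions, it vanishes at $\xi_0\in\VV$ if and only if \eqref{hyp:W} holds. For $n=10$, we have $\VV=M$ and $\Theta_g=\frac{5}{567}|\Weyl_g|_g^2$.

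\begin{thm}\label{th:4}
Let $\ZZ$ be a strict local minimizing set.
\begin{enumerate}
\item[(i)] Assume that $n\notin\{18,22,26,\dots\}$ or that $\Theta_g\equiv0$ on $\VV$. Assume that $u(\xi_0)>\Theta_g(\xi_0)$ for some $u\in\ZZ$ and some $\xi_0\in\VV$. Then for every small $\eps>0$, equation \eqref{eq:ue} has a solution $u_\eps=u_{0,\eps}-B_\eps+o(1)$, where $u_{0,\eps}\in\ZZ$ and $B_\eps$ is a bubble.
\item[(ii)] In any dimension, assume that there is $\xi_0\in\VV$ such that $u(\xi_0)>\Theta_g(\xi_0)$ for all $u\in\ZZ$. Then the same conclusion holds after replacing $\eps$ in \eqref{eq:ue} by some $\eps'=\eps(1+o(1))$.
\end{enumerate}
\end{thm}

\noindent On an aspherical manifold, the Yamabe invariant is smaller than that of the sphere, by the work of Aubin and Schoen (see \cite{LP}). Hence the positive solutions to \eqref{eq:u0} that minimize $I_0$ form a nonempty compact set. It is a strict local minimizing set, so Theorem \ref{th:1} follows from Theorem \ref{th:4}.

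The case $\ZZ=\{u_0\}$ of (i) gives a whole family of type $(u_0-B)$ and contains Theorem 1.1 of \cite{RV2}. For $n=10$, the inequality $u_0>\Theta_g$ is now needed at one point only. This is sharp up to the case of equality:

\begin{thm}\label{th:5}
If $n\in\{10,14\}$ in Theorem \ref{th:2}, then $u_0\geq\Theta_g$ at every limit point of the centers.
\end{thm}

\section{Bubbles, a quadratic form and preliminary computations}\label{sec:bubbles}

\noindent{\bf Notations:} We endow $H_1^2(M)$ with the scalar product $\langle u,w\rangle:=\int_MuL_gw\,dv_g$ and its norm $\Vert\cdot\Vert$. We set
$$m:=\frac{n-2}{2},\quad d:=\max\big(1,\lfloor m/2\rfloor\big),\quad q:=\crit-\eps,\quad F(t):=\frac{|t|^q}{q},\quad f:=F'.$$
The solutions to \eqref{eq:ue} are the critical points of $J_\eps(u):=\frac12\Vert u\Vert^2-\int_MF(u)\,dv_g$. On $\rn$, we write $r=|x|$, $U_\delta:=\big(\sqrt{n(n-2)}\,\delta/(\delta^2+r^2)\big)^m$, $U:=U_1$ and
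$$A:=\int_{\rn}U^{\crit-1},\qquad\kappa:=\frac1{\crit}\int_{\rn}U^{\crit},\qquad e_\eps:=\int_{\rn}\Big(\frac{U^{\crit}}{2}-\frac{U^q}{q}\Big).$$
Finally, $D:=\delta\partial_\delta$.

\subsection{Bubbles}
By Lee--Parker \cite[Section 5]{LP}, for each $\xi\in M$ there is a metric $g_\xi=\Lambda_\xi^{4/(n-2)}g$ which, in its normal coordinates at $\xi$, takes the form
\begin{equation}\label{cnc}
g_\xi=e^h,\qquad h(x)x=0,\qquad \tr h=O(r^n).
\end{equation}
Near $\xi$, we take for $\ln\Lambda_\xi$ the polynomial without affine part, in $g$-geodesic coordinates, that their induction determines. Then $\Lambda_\xi$ is smooth in $\xi$, is natural under isometries, and equals $1$ near $\xi$ if $g$ already satisfies \eqref{cnc}. We fix a radial cutoff function $\chi$ with small support, equal to $1$ near $0$. In these coordinates, we define
$$W:=\alpha\chi\Lambda_\xi U_\delta,\qquad\alpha:=\delta^{-\frac{m\eps}{q-2}}.$$
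Up to the factor $\alpha$, these are the bubbles of \cite{EPV,RV2}.

\subsection{The quadratic form}
Let $\mathcal H$ be the space of symmetric matrices $H=\sum_{k=2}^dH_k$, with $H_k$ a homogeneous polynomial of degree $k$, such that $\tr H=0$ and $H(x)x=0$. It is trivial when $n\leq9$. We set
$$R_1(H):=\partial_i\partial_jH_{ij},\qquad R_2(H):=\tfrac12|\dv H|^2-\tfrac14|\partial H|^2.$$
For trace-free $h$, the scalar curvature of $e^h$ is (see \cite[Proposition 26]{B3})
\begin{equation}\label{exp:R}
R_1(h)-\dv(h\dv h)+R_2(h)+O\big(|h|^2|\partial^2h|+|h||\partial h|^2\big).
\end{equation}
When $h(x)x=0$, integration by parts shows that the second term has zero spherical means, and that $R_1(h)$ contains no spherical harmonics of degree $0$ or $1$. For $\zeta\in D_1^2(\rn)$, we define
$$\mathcal B_\delta(H,\zeta):=\int_{\rn}\Big(\frac{c_n}{2}R_2(H)U_\delta^2+c_nR_1(H)U_\delta\zeta+\frac{|\nabla\zeta|^2}{2}-\frac{\crit-1}{2}U_\delta^{\crit-2}\zeta^2\Big)dx.$$
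By \cite{BE}, the part that is quadratic in $\zeta$ is coercive on the functions with no spherical harmonics of degree $0$ or $1$. Let $\zeta_H$ be the minimizer of $\mathcal B_1(H,\cdot)$ among them. It is linear in $H$, and it is a critical point on all of $D_1^2(\rn)$. We define two $O(n)$-invariant quadratic forms on $\mathcal H$:
$$Q(H):=-\mathcal B_1(H,\zeta_H),\qquad\dot Q(H):=\frac{d}{dt}\Big|_{t=1}Q(H(t\,\cdot)).$$
By scaling and criticality, for $\zeta=\delta^{-m}\zeta_{H(\delta\cdot)}(\cdot/\delta)$ we have
\begin{equation}\label{envelope}
\mathcal B_\delta(H,\zeta)=-Q(H(\delta\,\cdot)),\qquad(D\mathcal B_\delta)(H,\zeta)=-\dot Q(H(\delta\,\cdot)).
\end{equation}
We let $H_\xi=\sum_kH_{\xi,k}\in\mathcal H$ be the Taylor polynomial of degree $d$ of $h$ in \eqref{cnc}, and we set $H_\xi^\delta:=H_\xi(\delta\,\cdot)$.

\begin{prop}\label{prop:Q}
Assume that $n\geq10$.
\begin{enumerate}
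\item[(a)] For $2\leq k\leq d$, we have $H_{\xi,2}=\dots=H_{\xi,k}=0$ if and only if $\nabla^j\Weyl_g(\xi)=0$ for all $j\leq k-2$.
\item[(b)] $Q$ is positive definite on $\mathcal H$.
\item[(c)] If $n\leq29$, then $\dot Q$ is positive definite on the elements of degree less than $m/2$.
\end{enumerate}
\end{prop}

\noindent These facts are essentially known. For (a) and (b), compare Brendle \cite{B2}. The form $\dot Q$ is the Pohozaev form of Khuri--Marques--Schoen \cite{KMS}, who proved its positivity for $n\leq24$. For low degrees and $25\leq n\leq29$, see Marques \cite{Mar} and Han--Jiang--Wang--Xiong--Zhang \cite{HJWXZ}. We give a proof in our normalization in Section \ref{sec:Q}. We define
\begin{equation}\label{def:Theta}
\Theta_g(\xi):=A^{-1}Q(H_{\xi,m/2})\hbox{ if }n\in\{10,14,18,\dots\},\qquad\Theta_g:=0\hbox{ otherwise}.
\end{equation}
When $n=10$, we have $R_1(H_\xi)=0$, and the spherical mean of $R_2(H_\xi)$ is $-\frac{r^2}{12n}|\Weyl_g(\xi)|_g^2$ by \cite{LP}. Integrating gives the constant $\frac{5}{567}$ of \cite{RV1}.

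\subsection{Expansion of $J_\eps(W)$}
We set
$$\rho^2:=\eps+\delta^m+|H_\xi^\delta|^2.$$
Here and in Section \ref{sec:reduc}, $\eps\geq0$, the symbols $o(\cdot)$ refer to the limit $\delta+\eps|\ln\delta|\to0$, and they are uniform in the other parameters. In particular $\alpha\to1$. For $\varphi\in H_1^2(M)$, we write $\hat\varphi:=\chi\varphi/\Lambda_\xi$, read in the chart.

\begin{prop}\label{prop:W}
For $\varphi\in H_1^2(M)$ and $u$ bounded in $C^1(M)$, we have
\begin{align}
J_\eps(W)&=\alpha^2e_\eps+\frac{c_n}{2}\int_{\rn}R_2(H_\xi)U_\delta^2\,dx+o(\rho^2),\label{W:1}\\
J_\eps'(W)\varphi&=c_n\int_{\rn}R_1(H_\xi)U_\delta\hat\varphi\,dx+o(\rho)\Vert\varphi\Vert=O(\rho)\Vert\varphi\Vert,\label{W:2}\\
\int_Mf(W)u\,dv_g&=Au(\xi)\delta^m+o(\rho^2).\label{W:3}
\end{align}
The remainders satisfy the same bounds after applying $D$, with $\varphi$ and $u$ fixed.
\end{prop}

\begin{proof}
We compute in the metric $g_\xi$, using the conformal covariance of $L_g$. For $k\geq2$, on the support of $\chi$,
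\begin{equation}\label{moments}
\Vert r^{k-2}U_\delta\Vert_{\frac{2n}{n+2}}+\Vert r^{k-1}U_\delta\Vert_2\leq C\begin{cases}\delta^k&\hbox{if }k<m,\\ \delta^m|\ln\delta|&\hbox{if }k\geq m.\end{cases}
\end{equation}
For $k=d+1>m/2$, this is $o(\delta^{m/2})$. Let $\omega(r):=\sum_k|H_{\xi,k}|r^k$. By \eqref{cnc} and \eqref{exp:R}, we have $R_{g_\xi}=R_1(H_\xi)+O(\omega+r^{d-1})$, and the spherical mean of $R_{g_\xi}-R_2(H_\xi)$ is $O(\omega^2+\omega r^{d-1}+r^{2d}+r^{n-2})$.

Since $\chi U_\delta$ is radial and $h(x)x=0$, its gradient is the Euclidean one. So \eqref{moments} gives
$$\Vert W\Vert^2=\alpha^2\Big(\int_{\rn}U^{\crit}+c_n\int_{\rn}R_2(H_\xi)U_\delta^2+o(\rho^2)\Big).$$
As $\alpha^q\delta^{m\eps}=\alpha^2$ and $\Lambda_\xi^{-\eps}=1+O(\eps r^2)$, we also have $\int_MW^q\,dv_g=\alpha^2(\int U^q+o(\rho^2))$. This proves \eqref{W:1}. Similarly,
$$\alpha^{-1}\Lambda_\xi^{1-\crit}\big(L_gW-f(W)\big)=c_nR_{g_\xi}\chi U_\delta+U_\delta^{\crit-1}\big(1-(\Lambda_\xi U(x/\delta))^{-\eps}\big)+O(\delta^m)$$
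on the support of $\chi$. The second term is $O(\eps)$ in $L^{2n/(n+2)}$, so \eqref{W:2} follows from \eqref{moments}. Estimate \eqref{W:3} follows by scaling and dominated convergence. Finally, $D\alpha=O(\eps)$, $|DU_\delta|\leq CU_\delta$ and $|D\nabla U_\delta|\leq C|\nabla U_\delta|$, so each error term keeps its bound under $D$.
\end{proof}

\section{Approximation of a compact set of solutions and analyticity}\label{sec:approx}

The first proposition is a global version of \cite[Proposition 4.1]{RV2}. We denote by $\Pi_K$ the orthogonal projection onto $K$.

\begin{prop}\label{prop:uv}
Let $\ZZ$ be a compact set of positive solutions to \eqref{eq:u0}. There are a finite-dimensional space $K\subset C^\infty(M)$, a bounded open neighborhood $O$ of $\CC:=\Pi_K\ZZ$ in $K$, and an analytic map $v\mapsto u_v\in C^{2,1/2}(M)$ defined near $\overline O$, such that $u_v>0$, $\Pi_Ku_v=v$, $u_{\Pi_Ku}=u$ for $u\in\ZZ$, and
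\begin{equation}\label{ppty:uv}
J_0'(u_v)\varphi=0,\quad J_0''(u_v)(\varphi,\varphi)\geq\tfrac12\Vert\varphi\Vert^2\quad\hbox{for all }\varphi\in K^\perp.
\end{equation}
\end{prop}

\begin{proof}
Let $N:=1+\max_{\ZZ}\Vert u\Vert_\infty$, and let $K$ be the sum of the eigenspaces of $L_g$ with eigenvalue at most $2(\crit-1)N^{\crit-2}$. The inequality in \eqref{ppty:uv} then holds at every function $0<u<N$. Hence $J_0$ is strictly convex on $\{0<u<N\}\cap(v+K^\perp)$. It has at most one critical point $u_v$ there, which is then its minimizer. The analytic implicit function theorem, applied to $\Pi_{K^\perp}(u-L_g^{-1}u^{\crit-1})=0$, produces $u_v$ near each point of $\CC$. These local solutions agree by uniqueness.
\end{proof}

\noindent We define
$$j(v):=J_0(u_v),\qquad\tau(v):=-J_0'(u_v)u_v.$$
By \eqref{ppty:uv}, the gradient of $J_0$ at $u_v$ is $\nabla j(v)\in K$.

\begin{prop}\label{prop:an}
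Let $\ZZ$ be a strict local minimizing set, and let $c_0:=J_0(\ZZ)$. After shrinking $O$, the following holds for some positive $c$, $t_0$ and $\gamma<1$.
\begin{enumerate}
\item[(a)] If $v\in\overline O\setminus\CC$ and $\tau(v)=0$, then $j(v)>c_0$.
\item[(b)] If $z\in\CC$ and $|t|\leq t_0$, then $(1+t)z\in O$, $j((1+t)z)\leq c_0-ct^2$, and $\tau((1+t)z)$ has the sign of $t$.
\item[(c)] On $\overline O$, we have $|\nabla j|\geq c|j-c_0|^{\gamma}$, and $\nabla j$ vanishes exactly on $\CC$.
\item[(d)] There is a retraction $\pi:\overline O\to\CC$. Moreover, $\CC$ has a finite triangulation. In it, a $(k-1)$-simplex contained in no $(k+1)$-simplex is a face of an even number of $k$-simplices.
\end{enumerate}
\end{prop}

\begin{proof}
If $\tau(v)=0$, then $j(v)=\frac1nI_0(u_v)^{n/2}$, and $u_v\in\rr\ZZ$ only if $u_v\in\ZZ$. This gives (a).

Let $z\in\CC$ and $u:=u_z$. By minimality, $j((1+t)z)\leq J_0((1+t)u)\leq c_0-ct^2$. Let $\dot u$ be the derivative of $u_{(1+t)z}$ at $t=0$. Then $u-\dot u\in K^\perp$, and $J_0''(u)(\dot u,\cdot)$ vanishes on $K^\perp$ by \eqref{ppty:uv}. Therefore
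$$\frac{d}{dt}\Big|_{t=0}\tau((1+t)z)=-J_0''(u)(\dot u,u)=-J_0''(u)(u,u)+J_0''(u)(u-\dot u,u-\dot u)>0,$$
which proves (b).

The inequality in (c) is that of \L ojasiewicz \cite{Loj}. It shows that a critical point of $j$ has $j=c_0$. Such a point also has $\tau=0$, so it lies in $\CC$ by (a).

Thus $\CC$ is a compact real analytic set. It is triangulable \cite{Loj}, and hence a neighborhood retract. By Sullivan's theorem \cite{Sul} (see also Borel--Haefliger \cite{BH}), the link of each point of a real analytic set has even Euler characteristic. At an interior point of a $(k-1)$-simplex as in (d), this characteristic has the parity of the number of adjacent $k$-simplices.
\end{proof}

\section{Reduction of the problem to a finite-dimensional functional}\label{sec:reduc}

We take $K$, $O$ and $u_v$ from Proposition \ref{prop:uv}. Of the inequality in \eqref{ppty:uv}, we use only that $J_0''(u_v)$ is nondegenerate on $K^\perp$. So this section also applies with $K=\{0\}$ and $u_v=u_0$ when $u_0$ is a nondegenerate solution. We set
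$$Z_0:=\chi\Lambda_\xi DU_\delta,\qquad Z_i:=\chi\Lambda_\xi\,\delta\partial_iU_\delta,\qquad E:=\big(K+\mathrm{Span}\{Z_0,\dots,Z_n\}\big)^\perp.$$

\begin{thm}\label{th:LS}
For $\delta+\eps|\ln\delta|$ small, $v\in O$ and $\xi\in M$, there is a unique $\phi$ in a ball of $E$ of fixed small radius such that $J_\eps'(w)$ vanishes on $E$, where $w:=W-u_v+\phi$. It satisfies $\Vert\phi\Vert=O(\rho)$. The function $\Psi_\eps(v,\delta,\xi):=J_\eps(w)$ is $C^1$, jointly with $\eps$ when $\eps>0$, and $-w$ solves \eqref{eq:ue} if and only if $(v,\delta,\xi)$ is critical for $\Psi_\eps$. With $\beta(v):=\kappa^{-1}\partial_\eps J_\eps(u_v)|_{\eps=0}$, we have
\begin{align}
\Psi_\eps&=j(v)+\kappa\eps\beta(v)+\alpha^2e_\eps+Au_v(\xi)\delta^m-Q(H_\xi^\delta)+O(|\nabla j|\delta^m)+o(\rho^2),\label{P:0}\\
D\Psi_\eps&=-m\kappa\eps+mAu_v(\xi)\delta^m-\dot Q(H_\xi^\delta)+O(|\nabla j|\delta^m)+o(\rho^2),\label{P:D}\\
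\nabla_v\Psi_\eps&=\nabla j(v)+O(\rho^2).\label{P:v}
\end{align}
Moreover, there is $C_0$ such that, for every $C>1$ and all $\eps>0$ small in terms of $C$,
\begin{equation}\label{P:e}
|\partial_\eps\Psi_\eps+\kappa\ln(\delta^m)|\leq C_0\quad\hbox{whenever }\eps/C\leq\delta^m\leq\rho^2\leq C\eps.
\end{equation}
\end{thm}

\noindent The reduction itself is classical (see Rey \cite{Rey} and Robert--V\'etois \cite{RV3}). The point of the theorem is the precision of the expansions.

\begin{proof}
We write $u=u_v$.

\medskip\noindent{\it Step 1: interaction.} For $a\geq0$ and $\phi\in\rr$, let
\begin{multline*}
\mathcal E(a,\phi):=F(a-u+\phi)-F(a)-F(u)+f(a)u+f(u)a\\
-(f(a)-f(u))\phi-\tfrac12(f'(a)+f'(u))\phi^2.
\end{multline*}
Fix $0<\vartheta<\frac12\min(1,\crit-2)$. By homogeneity, for $b>0$ and $t\in\rr$, the quantities
$$\big|F(b+t)-F(b)-f(b)t-\tfrac12f'(b)t^2\big|,\qquad b\,\big|f(b+t)-f(b)-f'(b)t-\tfrac12f''(b)t^2\big|$$
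are at most $C(b^{q-2-\vartheta}|t|^{2+\vartheta}+|t|^q)$. If $a\geq1$, we use this with $(b,t)=(a,\phi-u)$. If $a\leq1$, we use it with $(b,t)=(u,-a-\phi)$, together with $|f(a-u+\phi)+f(u)|\leq C(a+|\phi|+|\phi|^{q-1})$. Since $u$ lies between two positive constants, we get
\begin{gather*}
|\mathcal E|+|a\partial_a\mathcal E|\leq C\big(A_0(a)+A_1(a)|\phi|+(1+a)^{q-2-\vartheta}|\phi|^{2+\vartheta}+|\phi|^q\big),\\
|f(a-u)-f(a)+f(u)|\leq CA_1(a),
\end{gather*}
where $A_0(a):=a^{1+\vartheta}+a^{\crit-1-\vartheta}$ and $A_1(a):=a^{\frac12+\vartheta}+a^{\crit-\frac32-\vartheta}$. For $s>0$, we have $\int_MW^s\leq C(\delta^{ms}+\delta^{n-ms})|\ln\delta|$. Hence $\Vert A_0(W)\Vert_1=o(\delta^m)$ and $\Vert A_1(W)\Vert_{2n/(n+2)}=o(\delta^{m/2})$. Since $|DW|\leq CW$, it follows that
\begin{gather}
J_\eps'(W-u)=J_\eps'(W)-J_0'(u)+o(\rho),\label{int:1}\\
\int_M\big(|\mathcal E(W,\phi)|+|DW\,\partial_a\mathcal E(W,\phi)|\big)dv_g=o(\rho^2)\quad\hbox{if }\Vert\phi\Vert=O(\rho).\label{int:2}
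\end{gather}

\medskip\noindent{\it Step 2: construction of $\phi$.} We claim that $J_\eps''(W-u)$ is uniformly invertible on $E$. Otherwise, along a sequence of parameters, there are unit vectors $\varphi_i\in E$ with $J_\eps''(W-u)(\varphi_i,\cdot)\to0$ on $E$. Their weak limit lies in the kernel of $J_0''(u)$ on $K^\perp$, so it is zero. The weak limit of $\delta^m\hat\varphi_i(\delta\,\cdot)$ solves the equation linearized at $U$ and is orthogonal to the derivatives of $U_\delta$ in scale and position, so it is zero by \cite{BE}. Hence $\int f'(W-u)\varphi_i^2\to0$ and $J_\eps''(W-u)(\varphi_i,\varphi_i)\to1$, a contradiction.

By \eqref{W:2}, \eqref{ppty:uv} and \eqref{int:1}, $J_\eps'(W-u)=O(\rho)$ on $E$. Moreover, $J_\eps''$ is uniformly continuous on bounded sets, uniformly in $\eps$. The contraction principle and the implicit function theorem then give the existence, uniqueness and regularity of $\phi$, with $\Vert\phi\Vert=O(\rho)$.

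If $\partial$ is one of $\partial_v$, $D$, $\delta\partial_{\xi_i}$, then $\partial\phi\perp K$ and $\langle\partial\phi,Z_k\rangle=-\langle\phi,\partial Z_k\rangle=O(\rho)$. Also $\Pi_K\partial_vu=\mathrm{Id}$, $DW=Z_0+o(1)$, $\delta\partial_{\xi_i}W=-Z_i+o(1)$, and the $Z_k$ tend weakly to $0$. So the derivatives $\partial w$ span a complement of $E$. This proves the assertion on critical points.

Let $\zeta:=\delta^{-m}\zeta_{H_\xi^\delta}(\cdot/\delta)$ and $\bar\phi:=\chi\Lambda_\xi\zeta$. The $\zeta_H$ lie in a fixed finite-dimensional subspace of $D_1^2(\rn)$. Approximating them by compactly supported functions, we get $\Vert\bar\phi\Vert=O(\rho)$, $\Vert\bar\phi\Vert_2+\dist(\bar\phi,E)=o(\rho)$ and
$$J_\eps''(W-u)(\bar\phi,\varphi)=-c_n\int_{\rn}R_1(H_\xi)U_\delta\hat\varphi\,dx+o(\rho)\Vert\varphi\Vert.$$
With \eqref{W:2} and \eqref{int:1}, this gives $J_\eps'(W-u+\bar\phi)=o(\rho)$ on $E$. By invertibility,
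\begin{equation}\label{phibar}
\phi=\bar\phi+o(\rho).
\end{equation}

\medskip\noindent{\it Step 3: proof of \eqref{P:0} and \eqref{P:D}.} By the definition of $\mathcal E$,
\begin{multline}\label{split}
J_\eps(w)=J_\eps(u)+J_\eps(W)+\int_Mf(W)u-J_\eps'(u)(W+\phi)\\
+J_\eps'(W)\phi+\frac12\Vert\phi\Vert^2-\frac12\int_M(f'(W)+f'(u))\phi^2-\int_M\mathcal E(W,\phi).
\end{multline}
Since $\Vert W\Vert_1=O(\delta^m)$, both $J_\eps'(u)W$ and $J_\eps'(u)DW$ are $O((|\nabla j|+\eps)\delta^m)$. Since $\phi\perp K$, we have $J_\eps'(u)\phi=O(\eps\rho)$. Now Proposition \ref{prop:W}, \eqref{int:2}, \eqref{phibar} and \eqref{envelope} give \eqref{P:0}.

We next apply $D$ to \eqref{split} with $\phi$ frozen. As $D(\alpha^2)e_\eps=-m\kappa\eps+o(\eps)$, the same estimates show that $J_\eps'(w)DW$ equals the right-hand side of \eqref{P:D}. It remains to prove that $J_\eps'(w)D\phi=o(\rho^2)$. The gradient of $J_\eps$ at $w$ is $k+\sum\lambda_iZ_i$, with $k\in K$ bounded. We have $\int R_1(H_\xi)U_\delta\hat Z_i=0$, $\Vert Z_i\Vert_1=O(\delta^m)$ and $J_\eps''(W-u)(Z_i,\cdot)=o(1)$. Hence $J_\eps'(w)Z_i=o(\rho)$ and $\langle k,Z_i\rangle=o(\rho)$, so that $\lambda_i=o(\rho)$. Therefore $J_\eps'(w)D\phi=\sum\lambda_i\langle Z_i,D\phi\rangle=o(\rho^2)$.

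\medskip\noindent{\it Step 4: proof of \eqref{P:v}.} Let $\dot u$ be a derivative of $u_v$ in $v$, and let $\psi:=W+\phi$. Since $E$ does not depend on $v$, the corresponding derivative of $\Psi_\eps$ is
$$J_\eps'(u-\psi)\dot u=J_\eps'(u)\dot u-J_\eps''(u)(\psi,\dot u)-\int_M\big(f(u-\psi)-f(u)+f'(u)\psi\big)\dot u.$$
The first term is the derivative of $j$, up to $O(\eps)$. The second is $O(\rho^2)$, because $J_0''(u)(\phi,\dot u)=0$ by \eqref{ppty:uv}. The integrand is $O(\psi^2)$ where $|\psi|\leq1$ and $O(|\psi|^{q-1})$ elsewhere. It is thus $O(W+W^{q-1}+\phi^2+|\phi|^q)$, and its integral is $O(\rho^2)$.

\medskip\noindent{\it Step 5: proof of \eqref{P:e}.} Let $\mathcal L(t):=|t|^q\ln|t|$. Since $E$ does not depend on $\eps$,
$$\partial_\eps\Psi_\eps=\frac1q\int_M\mathcal L(w)-\frac1{q^2}\int_M|w|^q+(\partial_\eps\ln\alpha)J_\eps'(w)W.$$
The second term is bounded, and the third is $O(\rho|\ln\delta|)$. Separating the cases $|\phi|\leq1+W$ and $|\phi|\geq1+W$, and using $\ln t\leq t^\eps/\eps$, we get
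$$\mathcal L(w)-\mathcal L(W)=O\big((1+|\phi|)(1+W^{q-1}|\ln\delta|)+\eps^{-1}|\phi|^{\crit}\big).$$
The integral of this difference is $O(1+\rho|\ln\delta|+\rho^{\crit}/\eps)$. By scaling, $\frac1q\int\mathcal L(W)=-\kappa\ln(\delta^m)+O(1+\eps\ln^2\delta)$. The implied constants do not depend on $C$. In the range of \eqref{P:e}, the quantities $\rho|\ln\delta|$, $\rho^{\crit}/\eps$ and $\eps\ln^2\delta$ tend to $0$, which ends the proof.
\end{proof}

\section{Existence of a saddle point}\label{sec:exist}

This section is devoted to the proof of Theorem \ref{th:4}. We define $s$ and $\Phi_\eps(v,s,\xi)$ by
$$A\delta^m=\kappa\eps e^s,\qquad\kappa\eps\,\Phi_\eps:=\Psi_\eps-c_0-e_\eps+\kappa\eps\ln(\kappa\eps/A),$$
and we set $p:=Q(H_\xi^\delta)/(A\delta^m)$. For bounded $s$, Proposition \ref{prop:Q}(b) gives $p\geq0$ and $\rho^2\leq C\eps(1+p)$. Also $\alpha^2e_\eps=e_\eps-\kappa\eps\ln(\delta^m)+o(\eps)$. So Theorem \ref{th:LS} yields, as $\eps\to0$ with $s$ bounded,
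\begin{align}
\Phi_\eps&=\frac{j(v)-c_0}{\kappa\eps}+\beta(v)-s+e^s(u_v(\xi)-p)+O(|\nabla j|)+o(1+p),\label{F:0}\\
\partial_s\Phi_\eps&=-1+e^s(u_v(\xi)-p-\partial_sp)+O(|\nabla j|)+o(1+p).\label{F:s}
\end{align}
For $(z,\xi)\in\CC\times M$, we define
$$a(z,\xi):=u_z(\xi)-\Theta_g(\xi),\qquad G(z,\xi):=\inf_{s\in\rr}\big(\beta(z)-s+e^sa(z,\xi)\big).$$
Thus $G=\beta+1+\ln a$ where $a>0$, and $G=-\infty$ elsewhere. We fix a smooth proper function $\ell_1:O\to[0,\infty)$ that vanishes near $\{(1+t)z\,/\,z\in\CC,\ |t|\leq t_0\}$.

\subsection{Localization and deformation}
The first claim applies the \L ojasiewicz inequality to the weak limit in the presence of a bubble, an idea used by Brendle \cite{B1} for the Yamabe flow.

\begin{claim}\label{cl:loc}
Consider a sequence with $\eps\to0$ along which $s$, $\Phi_\eps$ and $\nabla_v\Phi_\eps$ are bounded. Then $p=O(1)$, $j(v)-c_0=o(\eps)$ and $\dist(v,\CC)\to0$.
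\end{claim}

\begin{proof}
By \eqref{P:v}, $|\nabla j(v)|=O(\rho^2)\to0$. Proposition \ref{prop:an}(c) gives $\dist(v,\CC)\to0$ and $j(v)-c_0=o(\rho^2)=o(\eps(1+p))$. Then \eqref{F:0} reads $e^sp=O(1)+o(p)$, so $p$ is bounded.
\end{proof}

\noindent Since $W$ is a bubble up to $o(1)$ in $H_1^2(M)$, critical points of $\Phi_\eps$ with bounded $s$ and bounded values give solutions of the form required in Theorem \ref{th:4}.

\begin{claim}\label{cl:low}
Let $\xi_0\in\VV$. Consider a sequence with $\eps\to0$, $\tau(v)=0$, $\pi(v)\to z$ and $s$ bounded. Then $\liminf\Phi_\eps(v,s,\xi_0)\geq G(z,\xi_0)$.
\end{claim}

\begin{proof}
Here $p=\Theta_g(\xi_0)$ by Proposition \ref{prop:Q}(a), and $j(v)\geq c_0$. Along a subsequence where $\Phi_\eps$ is bounded above, $j(v)\to c_0$, so $v\to z$ by Proposition \ref{prop:an}(a). We conclude with \eqref{F:0}.
\end{proof}

\begin{claim}\label{cl:def}
Let $\Phi$ and $\ell$ be $C^1$ functions on a manifold, with $\{\ell\leq2\}$ compact. Let $c\in\rr$, $\theta>0$ and $N:=\{\ell\leq2,\ |\Phi-c|\leq2\theta\}$. Assume that at each point of $N$ there is a vector $Y$ such that $Y\Phi<-1$ and, if $\ell\geq1$ at this point, $|Y\ell|<1/(4\theta)$. Then there is a flow supported in $N$, along which $\Phi$ does not increase, that maps $\{\ell\leq1,\ \Phi\leq c+\theta\}$ into $\{\Phi\leq c-\theta\}$ in time $2\theta$.
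\end{claim}

\begin{proof}
The conditions on $Y$ are open and convex, so a partition of unity gives a smooth field satisfying them on $N$. We multiply it by a cutoff function supported in $N$ and equal to $1$ on $\{\ell\leq3/2,\ |\Phi-c|\leq\theta\}$. In time $2\theta$, $\ell$ cannot go from $1$ to $3/2$. Meanwhile, $\Phi$ decreases with speed at least $1$ until it reaches $c-\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:4}(i)}
We define
$$p_1:=(A\delta^m)^{-1}Q\Big(\sum_{k<m/2}\delta^kH_{\xi,k}\Big),\qquad p_2:=p-\Theta_g(\xi)-p_1.$$
By Proposition \ref{prop:Q}, $|\partial_sp_1|\leq C(n)p_1$, and $p_1\to\infty$ uniformly outside any neighborhood of $\VV$. The cross term $p_2$ is zero if $n\notin\{18,22,\dots\}$; for $n=14$, this is because $H_2$ and $H_3$ have opposite parities. In general, $|p_2|+|\partial_sp_2|\leq C\sqrt{\Theta_gp_1}$, which is $o(1+p_1)$ if $\Theta_g\equiv0$ on $\VV$. In both cases, we may replace $p$ by $\Theta_g+p_1$ in \eqref{F:0} and \eqref{F:s}.

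By assumption, $c_\star:=\max_{\CC\times\VV}G$ is finite. We fix $a_0>0$ such that $\beta+1+\ln a_0\leq c_\star-1$ on $\CC$. We set
$$\sigma(z,\xi):=-\ln\max(a(z,\xi),a_0),\qquad S:=2+\max|\sigma|.$$
Let $\ell_2\geq0$ be a smooth proper function on $(-S,S)$ that vanishes for $|s|\leq S-1$. For $\eta>0$, we define on $O\times(-S,S)\times M$ the function
$$\ell:=\ell_1(v)+\ell_2(s)+p_1/\eta.$$

\begin{claim}\label{cl:bar}
There are $\eta,c_1>0$ such that, for small $\eps$, we have $|\nabla_v\Phi_\eps|+|\partial_s\Phi_\eps|\geq c_1$ wherever $1\leq\ell\leq2$ and $|\Phi_\eps-c_\star|\leq c_1$.
\end{claim}

\begin{proof}
Fix $\eta$, and suppose that along a sequence with $\eps\to0$ and $1\leq\ell\leq2$, we have $\Phi_\eps\to c_\star$, $\nabla_v\Phi_\eps\to0$ and $\partial_s\Phi_\eps\to0$. By Claim \ref{cl:loc} and since $p_1\leq2\eta$, a subsequence converges to some $(z,s,\xi)$ with $z\in\CC$ and $\xi\in\VV$, and $e^sp_1\to y\in[0,2\eta e^S]$. Passing to the limit in \eqref{F:0} and \eqref{F:s} gives
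$$c_\star=\beta(z)-s+e^sa-y,\qquad|e^sa-1|\leq C(n)y.$$
If $\eta e^S$ is small in terms of $n$, then $a>0$ and
$$c_\star=G(z,\xi)+\big(e^sa-1-\ln(e^sa)\big)-y\leq G(z,\xi)-y/2.$$
Hence $y=0$, $e^sa=1$ and $G(z,\xi)=c_\star$. It follows that $a>a_0$ and $s=\sigma(z,\xi)$. So $\ell\to0$, a contradiction.
\end{proof}

We now construct the linking. Let $\CC_\star$ be the projection on $\CC$ of the set of maximizers of $G$ in $\CC\times\VV$. Let $k$ be the largest dimension of a closed simplex of $\CC$ that meets $\CC_\star$, and let $\Sigma$ be the sum modulo $2$ of all the closed $k$-simplices that meet $\CC_\star$. By Proposition \ref{prop:an}(d), the support of $\partial\Sigma$ is disjoint from $\CC_\star$.

Changing $\xi_0$ if necessary, we fix a maximizer $(z_0,\xi_0)$ with $z_0$ in the support of $\Sigma$. No $(k+1)$-simplex contains $z_0$, so $\Sigma$ is nonzero in $H_k(\CC,\CC\setminus\{z_0\};\mathbb Z_2)$. By the K\"unneth formula, the chain
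$$\Xi:=\Sigma\times[-t_0,t_0]\times M$$
defines a nonzero class in the local homology of $\CC\times\rr\times M$ at $y_0:=(z_0,0,\xi_0)$. We define
$$\Gamma(z,t,\xi):=((1+t)z,\sigma(z,\xi),\xi),\qquad P(v,s,\xi):=(\pi(v),\tau(v),\xi).$$
The inclusion of $\Xi$ is homotopic to $P\circ\Gamma$ through the maps
$$(z,t,\xi)\mapsto\big(\pi((1+\lambda t)z),\ \lambda\tau((1+t)z)+(1-\lambda)t,\ \xi\big),\qquad\lambda\in[0,1].$$
By Proposition \ref{prop:an}(b), they take the value $y_0$ only at $y_0$. Consequently,
\begin{equation}\label{link}
\hbox{every map homotopic to $\Gamma$ relative to $\partial\Xi$ meets }P^{-1}(y_0).
\end{equation}

By \eqref{F:0} and Proposition \ref{prop:an}(b), there is $c_2>0$ such that
$$\Phi_\eps\circ\Gamma\leq\max\big(G(z,\xi),c_\star-1\big)-c_2p_1-c_2t^2/\eps+o(1)\quad\hbox{on }\Xi.$$
Here the terms $O(|t|)$ have been absorbed into $-t^2/\eps$, at the cost of $O(\eps)$. Recall that $p_1\to\infty$ away from $\VV$. So for every small fixed $\theta>0$ and all small $\eps$, we have
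$$\Phi_\eps\circ\Gamma\leq c_\star+\theta\hbox{ on }\Xi,\qquad\Phi_\eps\circ\Gamma<c_\star-2\theta\hbox{ on }\partial\Xi\cup\{\ell\circ\Gamma\geq1\}.$$

Suppose that $\Phi_\eps$ has no critical point in $\{\ell\leq2,\ |\Phi_\eps-c_\star|\leq2\theta\}$. Where $\ell<1$, we take for $Y$ a multiple of the gradient of $\Phi_\eps$. Where $\ell\geq1$, we take a multiple of its gradient in $(v,s)$. By Claim \ref{cl:bar}, this $Y$ is bounded independently of $\eps$ and $\theta$, and so are $\nabla_v\ell$ and $\partial_s\ell$ on $\{\ell\leq2\}$. Hence Claim \ref{cl:def} applies if $\theta$ was fixed small enough. It deforms $\Gamma$, relative to $\partial\Xi$, into $\{\Phi_\eps\leq c_\star-\theta\}$. For small $\eps$, this contradicts \eqref{link} and Claim \ref{cl:low}. This proves (i).\qed

\subsection{Proof of Theorem \ref{th:4}(ii)}
We replace Claim \ref{cl:bar} by a variant of Struwe's monotonicity trick \cite{Str}. Fix $\nu>0$ and $z_0\in\CC$. For $S$ large, we consider
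$$\tilde\Phi(\lambda,v,s,\xi):=\Phi_{e^\lambda\eps}(v,s,\xi)\quad\hbox{on }(-\nu,\nu)\times O\times(-S-1,S+1)\times M.$$
We set $\ell:=\ell_0(\lambda)+\ell_1(v)+3(|s|-S)_+^2$, where $\ell_0\geq0$ is smooth and proper on $(-\nu,\nu)$, with $\ell_0(0)=0$.

Let $\Gamma(t,\xi):=(0,(1+t)z_0,0,\xi)$ on $[-t_0,t_0]\times M$. By degree modulo $2$, every map homotopic to $\Gamma$ relative to the boundary meets $\{\tau(v)=0,\ \xi=\xi_0\}$. Our assumption says that $G(\cdot,\xi_0)$ is bounded on $\CC$. By \eqref{F:0} and Claim \ref{cl:low}, there is a large $\theta$, independent of $S$, such that for small $\eps$,
$$\tilde\Phi\circ\Gamma\leq\theta,\qquad\tilde\Phi\circ\Gamma(\pm t_0,\cdot)<-2\theta,\qquad\tilde\Phi>-\theta\hbox{ on }\{\tau(v)=0,\ \xi=\xi_0\}.$$
So the hypothesis of Claim \ref{cl:def}, with $c=0$, must fail at some point of $N$.

If $|\nabla_v\tilde\Phi|$ exceeds a constant depending only on $\theta$ and $\ell_1$, then a multiple of $\nabla_v\tilde\Phi$ is an admissible vector $Y$. Hence $\nabla_v\tilde\Phi$ is bounded at our point. By Claim \ref{cl:loc}, for small $\eps$, $p$ is bounded there and $\ell_1$ vanishes near $v$. The field $\partial_\lambda-\partial_s$ preserves $\delta$, so \eqref{P:e} gives
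$$(\partial_\lambda-\partial_s)\tilde\Phi=-s-\tilde\Phi+O(1),$$
where the bound on $O(1)$ does not depend on $S$. If $|s|\geq S$ and $S$ was fixed large in terms of $\theta$ and $\ell_0$, then one of the vectors $\pm\frac4S(\partial_\lambda-\partial_s)$ is admissible. So $|s|<S$, and the differential of $\ell$ in $(v,s,\xi)$ vanishes. The gradient of $\tilde\Phi$ in these variables must then vanish too, since otherwise a multiple of it would be admissible.

For every $\nu>0$ and all small $\eps$, we have found a critical point of $\Phi_{\eps'}$ with $|\ln(\eps'/\eps)|<\nu$, $|s|<S$ and $|\Phi_{\eps'}|\leq2\theta$. Letting $\nu\to0$ slowly proves (ii).\qed

\section{The necessary condition}\label{sec:nec}

We prove Theorems \ref{th:2} and \ref{th:5}. Let $u_\eps=u_0-B_\eps+o(1)$ be a sequence of solutions with $x_\eps\to\xi_0$. Rescaling \eqref{eq:ue} at $x_\eps$ multiplies the nonlinearity by $\mu_\eps^{m\eps}$, and the rescaled solutions converge locally in $H_1^2$ to $-U$. Hence $\mu_\eps^{\eps}\to1$.

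We apply Proposition \ref{prop:uv} to $\ZZ=\{u_0\}$. Consider the scalar products of $u_v-W-u_\eps$ with a basis of $K$ and with $Z_0,\dots,Z_n$, as functions of $v$, $\delta/\mu_\eps$ and $\mu_\eps^{-1}\exp_{x_\eps}^{-1}\xi$. They converge locally uniformly to a map with a nondegenerate zero at $(\Pi_Ku_0,1,0)$. By degree theory, we can choose $v\to\Pi_Ku_0$, $\delta\sim\mu_\eps$ and $\xi\to\xi_0$ such that $u_v-W-u_\eps$ belongs to $E$ and tends to $0$. By the uniqueness in Theorem \ref{th:LS}, $u_\eps=-w$. So $D\Psi_\eps=0$, and \eqref{P:D} gives
\begin{equation}\label{poho}
m\kappa\eps+\dot Q(H_\xi^\delta)=mAu_0(\xi_0)\delta^m+o(\rho^2).
\end{equation}
The component of degree $m/2$ of $H_\xi^\delta$, if there is one, is $O(\delta^{m/2})$. By Proposition \ref{prop:Q}(c), we thus have $\dot Q(H_\xi^\delta)\geq c|H_\xi^\delta|^2-C\delta^m$, and \eqref{poho} gives $\rho^2=O(\delta^m)$. Therefore $|H_{\xi,k}|=O(\delta^{m/2-k})$, and $H_{\xi_0,k}=0$ for all $k<m/2$. By Proposition \ref{prop:Q}(a), $\xi_0\in\VV$. This proves Theorem \ref{th:2}.

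If $n\in\{10,14\}$, there are no cross terms, so $\dot Q(H_\xi^\delta)\geq mA\Theta_g(\xi)\delta^m$. Dividing \eqref{poho} by $\delta^m$ proves Theorem \ref{th:5}.\qed

\section{Positivity of the quadratic forms}\label{sec:Q}

In this section, $n\geq10$ and we prove Proposition \ref{prop:Q}.

\begin{claim}\label{cl:gauge}
If $H\in\mathcal H$ is the trace-free part of $\partial_iX_j+\partial_jX_i$ for a smooth vector field $X$ on $\rn$, then $H=0$.
\end{claim}

\begin{proof}
Taking Taylor expansions, we may assume that $H$ and $X$ are homogeneous of degrees $k\geq2$ and $k+1$. Let $\sigma:=\frac1n\dv X$. The condition $H(x)x=0$ reads $\nabla(x\cdot X)+kX=2\sigma x$. Taking the product with $x$, and then the divergence, we get
$$(k+1)\,x\cdot X=r^2\sigma,\qquad\partial_i\partial_i(r^2\sigma)=(k+1)(2n+2k-kn)\sigma.$$
The last coefficient is at most $12$. On homogeneous polynomials of degree $k$, the eigenvalues of $\sigma\mapsto\partial_i\partial_i(r^2\sigma)$ are at least $2n+4k$. Hence $\sigma=0$, $x\cdot X=0$ and $X=0$.
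\end{proof}

\begin{proof}[Proof of (a)]
The order of vanishing of the Weyl tensor is conformally invariant. If $H_{\xi,i}=0$ for $i<k$, then the Weyl tensor of $g_\xi$ is the linearized Weyl tensor of $H_{\xi,k}$, up to $O(r^{k-1})$. By the linearized Weyl--Schouten theorem, the latter vanishes only if $H_{\xi,k}$ is as in Claim \ref{cl:gauge}, that is, only if $H_{\xi,k}=0$. We conclude by induction on $k$.
\end{proof}

\begin{proof}[Proof of (b)]
The round metric $\gamma_0=U^{4/(n-2)}dx^2$ on $\mathbb S^n$ is a critical point of $\mathcal S(\gamma):=\int(\frac{c_n}{2}R_\gamma-\frac1{\crit})\,dv_\gamma$. We expand $\mathcal S$ along $(U+t\zeta)^{4/(n-2)}e^{tH}$, first with $\zeta\in C_c^\infty(\rn)$ and with $H$ cut off radially. By \eqref{exp:R} and $H\nabla U=0$,
$$\mathcal S''(\gamma_0)(\dot\gamma,\dot\gamma)=2\mathcal B_1(H,\zeta),\quad\hbox{where }\dot\gamma:=U^{\frac4{n-2}}\Big(H+\frac{4\zeta}{(n-2)U}\mathrm{Id}\Big).$$
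Since $d<m$, this extends by density in $H_1^2(\mathbb S^n)$ to all $H\in\mathcal H$ and $\zeta\in D_1^2(\rn)$. We take $\zeta=\zeta_H$, so that $\dot\gamma$ is $\mathcal S''$-orthogonal to all conformal variations.

We write $\dot\gamma$ as the sum of a conformal variation, a Lie derivative of $\gamma_0$, and a trace-free, divergence-free tensor $T$. Lie derivatives are in the kernel of $\mathcal S''(\gamma_0)$. The tensors $T$ are $\mathcal S''$-orthogonal to conformal variations, and $\mathcal S''(\gamma_0)$ is negative definite on them \cite[Chapter 4.G]{Besse}. Hence $2Q(H)=-\mathcal S''(\gamma_0)(T,T)\geq0$. If equality holds, then $T=0$. In that case $H$ is as in Claim \ref{cl:gauge}, with $X$ smooth on $\rn$ by ellipticity, and so $H=0$.
\end{proof}

\begin{proof}[Proof of (c)]
Only degrees $k\leq6$ occur, and $k=6$ occurs only for $27\leq n\leq29$. Each $H_k$ restricts to a trace-free symmetric tensor on $\mathbb S^{n-1}$. Such tensors have an orthonormal basis of eigentensors $T$ of $\nabla^*\nabla$ of three kinds (see \cite{RO}): (I) divergence-free tensors; (II) symmetrized derivatives of divergence-free fields; (III) trace-free Hessians. Each is attached to a number $\lambda=l(l+n-2)$ with $l\geq2$, and
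$$\begin{array}{c|c|c|c|c}
&\hbox{eigenvalue}&\int|\dv T|^2&\mu&\hbox{degrees }k\\ \hline
\hbox{I}&\lambda-2&0&\lambda&l,\,l+2,\dots\\
\hbox{II}&\lambda-n-1&\frac12(\lambda-n+1)&0&l+1,\,l+3,\dots\\
\hbox{III}&\lambda-2n+2&\frac{n-2}{n-1}(\lambda-n+1)&-\frac{n-3}{n-1}\lambda&l+2,\,l+4,\dots
\end{array}$$
Here $\mu:=\int(|\nabla T|^2+2|T|^2-2|\dv T|^2)$. The last column lists the $H_k$ in which $T$ can occur. Indeed, if $T$ occurs, then the polynomial $H_k$, $\dv H_k$ or $R_1(H_k)$, respectively, contains a spherical harmonic of degree $l$.

For $H=\psi(r)T$, we have $-4\int_{\mathbb S^{n-1}}R_2(H)=\psi'^2+\mu\psi^2/r^2$ and $R_1(H)=r^{-2}\psi\dv\dv T$. Distinct elements $T$ do not interact, so $Q$ splits into blocks $(Q_{jk})$ in the bases $(r^kT)$. The blocks of $\dot Q$ are $((j+k)Q_{jk})$. By (b), those of size one are positive. A block with degrees $(k,k+2)$ is positive definite as soon as
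\begin{equation}\label{corr}
\frac{Q_{k,k+2}^2}{Q_{kk}Q_{k+2,k+2}}<\frac89,
\end{equation}
because $8/9\leq k(k+2)/(k+1)^2$. Let $N_i:=\int_0^\infty r^{i+n-3}(1+r^2)^{2-n}dr$, so that $N_{i+2}/N_i=(n-2+i)/(n-4-i)$. We omit a common positive factor from $Q$.

\smallskip\noindent{\it Kinds I and II.} Here $Q_{jk}=(jk+\mu)N_{j+k}$ with $\mu\geq0$. The left-hand side of \eqref{corr} is at most
$$\frac{N_{2k+2}^2}{N_{2k}N_{2k+4}}=\frac{(n-2+2k)(n-6-2k)}{(n+2k)(n-4-2k)}.$$
This increases with $n$, and is less than $0.85$ for $n=29$ and $k=2,3,4$. There is one larger block: kind I, $l=2$, degrees $2,4,6$. The leading principal minors of $((j+k)(jk+2n)N_{j+k})$ are positive multiples of
$$1,\qquad-n^2+54n-152,\qquad-n^3+37n^2-246n+432.$$
For $n=27,28,29$, the second is positive and the third equals $1080$, $600$, $26$.

\smallskip\noindent{\it Kind III.} The only block of size two has $l=2$ and degrees $4,6$. Here $R_1(r^kT)=r^{k-2}Y$, where $Y$ is a spherical harmonic of degree $2$ with $\int Y^2=\frac{2n(n+1)(n-2)}{n-1}$. Substitution in the equation for $\zeta_H$ gives $\zeta_{r^kT}=-c_n(1+r^2)^{-1}UG_kY$, where
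\begin{align*}
G_4&=\frac{(7n-8)r^2+2(2n-3)r^4+(n-2)r^6}{6(n-2)(n-4)},\\
G_6&=\frac{(17n-18)((n+4)r^2+nr^4)+(n-2)((11n-24)r^6+3(n-4)r^8)}{24(n-2)(n-4)(n-6)}.
\end{align*}
Therefore
$$Q_{jk}=(jk+\mu)N_{j+k}+\frac{2n(n+1)(n-2)^2}{(n-1)^2}\int_0^\infty\frac{G_k\,r^{j+n-3}}{(1+r^2)^{n-1}}\,dr.$$
Using $\int_0^\infty r^{i+n-3}(1+r^2)^{1-n}dr=\frac{n-2-i}{2(n-2)}N_i$, we find that $Q_{44}$, $Q_{46}$ and $Q_{66}$ are the products of $\frac{4(n-3)N_8}{3(n-1)^2(n-4)}$ with
$$\frac{(7n-8)^2}{n+4},\qquad\frac{(7n-8)(17n-18)}{n-12},\qquad\frac{(17n-18)^2(n^2-n-32)}{(n-6)(n-12)(n-14)}.$$
The left-hand side of \eqref{corr} is then
$$\frac{(n+4)(n-6)(n-14)}{(n^2-n-32)(n-12)}<\frac{n-14}{n-12}\leq\frac{15}{17}<\frac89.$$
This ends the proof of Proposition \ref{prop:Q}.
\end{proof}

\section{Examples in dimensions $n\geq30$}\label{sec:ex}

We prove Theorem \ref{th:3}. The metric is modeled on those built for positive solutions in \cite{B3,BM,Mar}. It is closest to that of Gong--Li--Matos \cite{GLM}, who let a translation-invariant term of degree six interact with flat terms of lower degree, and who remove the other zeros of the Weyl jet by a generic perturbation. Here a reflection symmetry allows us to conclude by minimization.

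\subsection{A polynomial of degree six}
We write $x=(x',x'')\in\rr^{29}\times\rr^{n-29}$. We fix a nonzero algebraic Weyl tensor $\mathsf w$ on $\rr^{29}$, and we set
$$T_{ij}(x'):=\mathsf w_{ikjl}x'_kx'_l,\qquad H^\star(x):=(|x'|^2-2)(|x'|^2-4)\,T(x')\in\mathcal H.$$

\begin{claim}\label{cl:max}
For $n\geq30$, the polynomial $P_n(t):=Q(H^\star(t\,\cdot))$ has a strict local maximum at some $t_\star>0$, and $P_n(t_\star)>0$.
\end{claim}

\begin{proof}
Since $\dv H^\star=0$, we have $P_n(t)=\frac{c_n}{8}\int|\partial(H^\star(t\,\cdot))|^2U^2$. The entries of $T$ are harmonic of degree $2$. Integrating first in $x''$ and then in $x'$, we get, with $(p_1,p_2,p_3):=(8,-6,1)$, Euler's function $\Gamma$ and some $C_n>0$,
$$P_n(t)=C_n\sum_{a,b=1}^3p_ap_b\,(2ab+29)\,\Gamma\Big(a+b+\frac{27}{2}\Big)\Gamma(m-a-b)\,t^{2(a+b)}.$$
Hence $P_{30}'(1)$ is a positive multiple of
$$\begin{pmatrix}8&-6&1\end{pmatrix}\begin{pmatrix}2&9/2&21/2\\9/2&111/10&1435/48\\21/2&1435/48&12173/128\end{pmatrix}\begin{pmatrix}8\\-6\\1\end{pmatrix}=-\frac{31}{640}.$$
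For $n>30$, the Beta integral shows that $P_{30}(t)$ is a positive constant times $\int_0^1P_n(t/\sqrt y)\,y^{13}(1-y)^{m-15}dy$. So $P_n$ fails to be nondecreasing on $(0,\infty)$ for every $n\geq30$. As $P_n(0)=0$ and $P_n>0$ on $(0,\infty)$, the claim follows.
\end{proof}

\subsection{The metric}
We view $M=\mathbb S^1\times\mathbb S^{n-1}$ as the quotient of $(\rn\setminus\{0\},|x|^{-2}dx^2)$ by a dilation. If the circle is short, the constant solution to \eqref{eq:u0} is nondegenerate \cite[Proposition 3.4]{RV1}. The reflection $\iota(x',x''):=(-x',x'')$ is an isometry with fixed points. After an $\iota$-invariant conformal change, the metric is Euclidean near one of them, which we take as the origin. By the implicit function theorem, every nearby $\iota$-invariant metric has an invariant, nondegenerate, positive solution $u_0$ to \eqref{eq:u0}.

Fix a unit vector $e\in\rr^{n-29}$ and a smooth function $\varphi$, supported in the unit ball of $\rr^{n-29}$, with $0\leq\varphi\leq\varphi(0)=1$. The function
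$$\lambda(x''):=\sum_{i\geq1}2^{-i}\varphi\big(10i^2(x''-e/i)\big)$$
is smooth and flat at $0$, and its terms have disjoint supports. For a small $\eta>0$, we replace the Euclidean metric near the origin by $e^h$, where
$$h(x):=\eta\,\big(|x'|^2-2\lambda(x'')^2\big)\big(|x'|^2-4\lambda(x'')^2\big)\,T(x'),$$
cut off radially away from the origin. At each $\xi=(0,x'')$ near the origin, we have $\tr h=0$ and $h(x)(x-\xi)=0$. So $x-\xi$ are the coordinates \eqref{cnc}. In particular, $H_{0,6}=\eta|x'|^4T\neq0$. By Proposition \ref{prop:Q}(a), $\sum_{k\leq4}|\nabla^k\Weyl|>0$ on a closed ball $\overline{B}_{2r_1}$ around the origin.

We now make a small invariant perturbation, supported outside $\overline B_{r_1}$, after which the Weyl tensor has no zero outside $B_{2r_1}$. At each point outside $B_{2r_1}$, such perturbations move the Weyl tensor in at least $n+1$ independent directions. To see this at a fixed point of $\iota$, use tensors like $T$ in normal coordinates, built on the larger eigenspace of $d\iota$. By compactness, one finite-dimensional family of perturbations serves all points. Near the zero parameter, the set of pairs (parameter, point) where the Weyl tensor vanishes is then locally contained in a submanifold of codimension $n+1$. Its projection on the parameters has measure zero, so almost every small parameter is suitable.

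The resulting metric $g$ satisfies $\sum_{k\leq4}|\nabla^k\Weyl_g|>0$ on $M$. Since $(n-10)/4>4$, we have $\VV=\emptyset$.

\subsection{The solutions}
We apply Theorem \ref{th:LS} with $K=\{0\}$. Let $\Omega_i$ be the compact set where the $i$-th term of $\lambda$ is at least $2^{-i-1}$. Let $I\subset(0,\infty)$ be a compact interval, with $t_\star$ in its interior, on which $t_\star$ is the only maximizer of $P_n$. We take
$$\xi=(0,x''),\quad x''\in\Omega_i,\qquad\delta=t\lambda(x''),\quad t\in I,\qquad0\leq\eps\leq2^{-13i}.$$
As $\lambda$ is flat at $0$, the function $y\mapsto\lambda(x''+\delta y)/\lambda(x'')$ tends to $1$ in $C^d_{loc}$ when $i\to\infty$. Hence $H_\xi^\delta=\eta\lambda(x'')^6(H^\star(t\,\cdot)+o(1))$. Since $m\geq14$, \eqref{P:0} gives
$$\Psi_\eps=J_0(u_0)+e_0-\eta^2\lambda(x'')^{12}P_n(t)+o(2^{-12i})$$
uniformly. On $\partial\Omega_i$, the function $\lambda$ equals half of its maximum over $\Omega_i$. By Claim \ref{cl:max}, the minimum of $\Psi_\eps$ over $\Omega_i\times I$ is therefore interior for large $i$. Since $\Psi_\eps$ is invariant under $\iota$, its derivatives in $x'$ vanish there too. So this minimum is a critical point, and it gives a solution $u_0-W-\phi$ to \eqref{eq:ue}. Choosing $i$ such that $2^{-13(i+1)}<\eps\leq2^{-13i}$, we obtain a family of type $(u_0-B)$ defined for all small $\eps>0$. This proves Theorem \ref{th:3}.\qed

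\end{document}
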